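\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\val}[1]{\langle #1\rangle}
\DeclareMathOperator{\APT}{APT}
\DeclareMathOperator{\Aut}{Aut}

\title[Null-homologous curves and algebraic planar torsion]{Null-homologous curves in strong cobordisms and algebraic planar torsion}
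\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moreno and Zhou proved that finiteness of algebraic planar torsion passes from the convex to the concave boundary of a strong symplectic cobordism $X$. We give a shorter proof. It takes place over $\Q$, in the complex that defines the torsion, and needs no Novikov coefficients, completions or Maurer--Cartan deformations. We count possibly disconnected rational curves whose total class in $H_2(X,\partial X)$ is zero. For these curves Stokes' theorem reads as in an exact cobordism. The count is therefore a finite sum, and it defines a chain map preserving the unit.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{MZ22}, Moreno and Zhou used rational symplectic field theory (RSFT) to attach a chain complex $(EV,\widehat p)$ over $\Q$ to a closed contact manifold $Y$ with a non-degenerate contact form. The complex has a distinguished cycle $1$, and the \emph{algebraic planar torsion} $\APT(Y)$ measures how long a primitive of $1$ has to be. In particular, $\APT(Y)$ is finite exactly when $1$ is a boundary. This invariant is a genus zero counterpart of the algebraic torsion of Latschev and Wendl \cite{LW}. An exact cobordism from $Y_-$ to $Y_+$ forces $\APT(Y_-)\le\APT(Y_+)$, whereas a strong cobordism does not. The purpose of this note is to give a short proof of the main theorem of \cite{MZ}, which describes what survives.

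\subsection{Torsion and strong cobordisms}

\begin{theorem}[{Moreno--Zhou \cite[Theorem 1.1]{MZ}}]\label{thm:main}
Let $X$ be a strong symplectic cobordism with concave boundary $Y_-$ and convex boundary $Y_+$. If $\APT(Y_+)$ is finite, then so is $\APT(Y_-)$. This applies in particular when $Y_+$ has vanishing contact homology.
\end{theorem}

It is an immediate consequence of the following statement.

\begin{theorem}\label{thm:map}
Suppose that $X$ induces non-degenerate contact forms on $Y_\pm$. Then there is a $\Q$-linear chain map $\Phi\colon(EV_+,\widehat p_+)\to(EV_-,\widehat p_-)$ with $\Phi(1)=1$ which does not increase action.
\end{theorem}

The difficulty with strong cobordisms is the presence of \emph{caps}, that is, holomorphic curves with negative punctures only. They must be counted to obtain a chain map. But any number of them can be added to a given curve, so the usual count is infinite and does not send $1$ to $1$. We count only those possibly disconnected curves whose \emph{total} class in $H_2(X,\partial X)$ vanishes. Curves in the symplectizations have class zero in this group, so the restriction is compatible with breaking. For the curves that remain, Stokes' theorem says
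\begin{equation}\label{eq:idea}
\text{energy}+\text{action of the negative ends}=\text{action of the positive ends}.
\end{equation}
This makes the count finite. It also shows that a curve with no input has no output, which gives $\Phi(1)=1$.

The proof in \cite{MZ} first extends the complex to a Novikov field and completes it. An energy estimate for caps shows that they define a Maurer--Cartan element $\mathfrak{mc}$ in the completion. The cobordism gives a morphism $\widehat\phi$ to the complex deformed by $\mathfrak{mc}$, and multiplication by $e^{\mathfrak{mc}}$ undoes the deformation. Finally, a weight grading is used to extract a finite primitive and to return to $\Q$; see \cite[\S\S2.6--2.7 and Propositions 3.5, 3.6, 3.8]{MZ}. These steps are all replaced here by \eqref{eq:idea}.

That proof is nevertheless the closest precedent for ours. If one records homology classes instead of areas and discards closed spheres, then $\Phi$ is the class zero part of $x\mapsto e^{\mathfrak{mc}}\odot\widehat\phi(x)$, and Moreno and Zhou take the weight zero part of the same expression. The saving comes from imposing the condition before counting, so that no infinite sum is ever formed.

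Two further ideas are borrowed. Cobordism maps indexed by $H_2(X,\partial X)$, with the class zero map preserving the contact class, are due to Hutchings in embedded contact homology \cite{HuECH}; see \cite[\S2]{CW} for an account and \cite{Ech} for a monopole counterpart. Treating caps like all other curves in the cobordism goes back to Eliashberg, Givental and Hofer \cite{EGH}, and Latschev \cite[\S2.5.1]{La} does so for the completed complex. The complex $EV$ and its description by forests come from \cite{HuRSFT,Si,MZ22}. For recent applications of the functoriality in \cite{MZ}, see \cite{Zh}.

\subsection{Foundations}
As in \cite{MZ}, we rely on SFT compactness \cite{BEHWZ} and on Pardon's construction of virtual counts \cite{Pa16,Pa19}, in the form used in \cite{MZ22} to define $\APT$. We neither reprove nor simplify that machinery. What we need from it is that the boundary of a one-dimensional moduli space of connected rational curves has count zero. Since \cite{MZ22} treats exact cobordisms, we check in \S\ref{ss:vfc} that the construction applies to $X$. No result of \cite{MZ} is used.

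\section{Algebraic formalism}\label{s2}

\subsection{$BL_\infty$ algebras}\label{ss:BL}
We recall the definitions of \cite[\S2]{MZ22}. Let $V$ be a $\Z/2$-graded $\Q$-vector space with a homogeneous basis, whose elements we call \emph{letters}. A \emph{word} is a monomial in the graded symmetric algebra $SV$; the empty word $1$ is allowed. A \emph{sentence} is a product $w_1\odot\dots\odot w_m$ of $m\ge1$ words in
\[
EV=\bigoplus_{m\ge1}S^m(SV).
\]
The sentences of at most $m$ words span a subspace $E^mV$, and $1\in SV=E^1V$. Throughout, signs are given by the Koszul rule.

Call a linear map between tensor powers \emph{symmetric} if it is invariant under graded permutations of its inputs and of its outputs. Consider odd symmetric maps $P^{k,l}\colon V^{\otimes k}\to V^{\otimes l}$ for $k\ge1$ and $l\ge0$, of which finitely many are non-zero on any given input. Let $p^{k,l}\colon S^kV\to S^lV$ be induced by $P^{k,l}/l!$. To apply $\widehat p$ to a sentence, choose $k$ of its words and one letter in each. Apply $p^{k,l}$ to these letters, and multiply the result with the rest of the chosen words to form a single word. Then sum over all choices and all $k,l$. The data form a \emph{$BL_\infty$ algebra} if $\widehat p^{\,2}=0$. Its \emph{torsion} is
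\[
\min\{k\ge0: 1\in\widehat p(E^{k+1}V)\},
\]
with $\min\emptyset=\infty$. Since $EV$ is the union of the $E^mV$, the torsion is finite if and only if $1\in\widehat p(EV)$.

\subsection{Tree calculus}
Fix two $BL_\infty$ algebras $(V_\pm,P_\pm)$, an abelian group $G$, and even symmetric maps
\[
F^{k,l}_A\colon V_+^{\otimes k}\to V_-^{\otimes l},\qquad A\in G,\quad k,l\ge0,\quad k+l\ge1.
\]

\begin{definition}
A \emph{diagram} is a finite forest with directed edges, each marked $+$ or $-$. An edge may lack its source (an \emph{input}) or its target (an \emph{output}), but not both. A vertex with $k$ incoming and $l$ outgoing edges is of one of the following kinds.
\begin{enumerate}
\item A \emph{$Y_\pm$-vertex} has $k\ge1$ and all edges marked $\pm$. It carries $P^{k,l}_\pm$.
\item An \emph{$X$-vertex} has $k+l\ge1$, incoming edges marked $+$, outgoing edges marked $-$, and a label $A\in G$. It carries $F^{k,l}_A$.
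\item A \emph{word vertex} has $k=0$ and carries a word in $V_\pm$. It has one outgoing edge, marked $\pm$, for each letter.
\end{enumerate}
The \emph{class} of a diagram is the sum of the labels of its $X$-vertices. A diagram \emph{on a sentence $s$} has no inputs, and its word vertices are the words of $s$.
\end{definition}

To obtain the value $\val D$ of a diagram $D$ on $s$, we feed in the letters of $s$ and compose the maps along the edges. We then multiply the outputs of each connected component into a word, and take the $\odot$-product of these words. A component without outputs gives the word $1$. Our diagrams have at most one $Y$-vertex, hence at most one odd map, so the value does not depend on an ordering of the maps.

For a family $\cD$ of diagrams we put
\[
\val{\cD}=\sum_{D}\frac{\val D}{|\Aut D|},
\]
summed over isomorphism classes. Isomorphisms preserve all markings and labels, and fix the word vertices and their edges. A \emph{term} of $\cD$ is a diagram in $\cD$ with a letter on every edge, extending those of $s$, such that the corresponding matrix coefficient at every $X$- or $Y$-vertex is non-zero. The sum $\val\cD$ makes sense when there are finitely many terms up to isomorphism.

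Such sums can be computed \emph{in two stages}. Suppose that each $D$ determines another diagram $\bar D$, compatibly with isomorphisms. Fix a diagram $C$, and sum over the pairs consisting of a diagram $D$ and an identification $\bar D\cong C$, dividing by the number of automorphisms of the pair. Then sum over $C$ with weight $1/|\Aut C|$. The result is $\val\cD$. Indeed, if $\bar D\cong C$, then $\Aut D$ acts on the set of $|\Aut C|$ identifications, and the sum of $1/|\text{stabilizer}|$ over its orbits is $|\Aut C|/|\Aut D|$.

\subsection{The class zero map}
Let $\cT_\pm(k,l,A)$ be the family of connected diagrams of class $A$ with no word vertices, with $k$ inputs marked $+$ and $l$ outputs marked $-$ as their only free edges, and with exactly one $Y$-vertex, which is of type $Y_\pm$. Here the inputs and outputs are numbered and fixed by isomorphisms, and the value of a diagram is the composite map $V_+^{\otimes k}\to V_-^{\otimes l}$. The \emph{master equation} is
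\begin{equation}\label{eq:master}
\val{\cT_+(k,l,A)}=\val{\cT_-(k,l,A)}\qquad\text{for all }k,l,A,
\end{equation}
where each matrix coefficient is required to be a finite sum. For $k=l=0$ it is automatic, since the value of each diagram is then an odd map $\Q\to\Q$.

For a sentence $s$ in $V_+$, consider the diagrams on $s$ which have \emph{class zero} and all outputs marked $-$. Let $\cD_0(s)$ consist of those with no $Y$-vertex. Let $\cD_\pm(s)$ consist of those with exactly one $Y$-vertex, which is of type $Y_\pm$.

\begin{proposition}\label{prop:chain}
Assume \eqref{eq:master}, and assume that $\cD_0(s)$ and $\cD_\pm(s)$ have finitely many terms for every $s$. Then $\Phi(s)=\val{\cD_0(s)}$ defines a chain map $EV_+\to EV_-$.
\end{proposition}

\begin{proof}
Reordering the words of $s$, or the letters in a word, permutes the diagrams and multiplies their values by the Koszul sign. So $\Phi$ is well defined. We show
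\[
\Phi(\widehat p_+s)=\val{\cD_+(s)}=\val{\cD_-(s)}=\widehat p_-\Phi(s),
\]
each time by summing in two stages.

For the first equality, delete from $D\in\cD_+(s)$ the $X$-vertices and their outgoing edges. What is left is a diagram $C$ in which one $Y_+$-vertex is attached to letters from distinct words of $s$. If this vertex has $l$ outgoing edges, then $|\Aut C|=l!$, so these diagrams sum to $\widehat p_+s$. Attaching $X$-vertices to $C$ gives a forest if and only if it does so after each component of $C$ is shrunk to a word vertex. Hence the diagrams over $C$ sum to $\Phi(\val C)$.

For the last equality, delete from $D\in\cD_-(s)$ the $Y_-$-vertex and its outgoing edges. What is left is a diagram $C\in\cD_0(s)$. Attaching a $Y_-$-vertex to some outputs of $C$ gives a forest if and only if these outputs lie in distinct components, that is, in distinct words of $\val C$. Hence the diagrams over $C$ sum to $\widehat p_-\val C$.

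For the middle equality, let the \emph{star} of $D\in\cD_\pm(s)$ be its $Y$-vertex together with the adjacent $X$-vertices. The edges entering the star are marked $+$, and those leaving it are marked $-$. Contract the star to a distinguished $X$-vertex $*$, labelled by the class of the star (Figure \ref{fig}). This preserves the class of $D$ and its set of components. The result $C$ is a diagram as in $\cD_0(s)$, except that $*$ may have no edges.

Conversely, take any such $C$, where $*$ has $k$ incoming edges, $l$ outgoing edges and label $A$. Inserting any $T\in\cT_\pm(k,l,A)$ at $*$ gives a diagram in $\cD_\pm(s)$. Its star is $T$, because $T$ is connected and no edge joins two $X$-vertices. So the diagrams over $C$ sum to the value of $C$ with $\val{\cT_\pm(k,l,A)}$ placed at $*$. By \eqref{eq:master}, this is the same for both signs.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,
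  xv/.style={circle,fill,inner sep=2.5pt},
  yv/.style={circle,draw,fill=white,inner sep=2.5pt}]
\draw (0,-2)--(0,0)--(.75,1)--(1.5,0)--(2,-1)--(2.5,0);
\draw (2,-1)--(2,-2);
\draw (3.75,0)--(3.75,-2);
\node[above] at (.75,1) {$w$};
\foreach \a in {0,1.5,2.5,3.75} \node[xv] at (\a,0) {};
\node[yv] at (2,-1) {};
\draw[dashed,rounded corners] (1.05,.35) rectangle (2.95,-1.35);
\node at (5.1,-.5) {$\longmapsto$};
\draw (6.5,-2)--(6.5,0)--(7.25,1)--(8,0)--(8,-2);
\draw (9.25,0)--(9.25,-2);
\node[above] at (7.25,1) {$w$};
\foreach \a in {6.5,9.25} \node[xv] at (\a,0) {};
\node[draw,fill=white,inner sep=2.5pt] at (8,0) {$*$};
\end{tikzpicture}
\caption{Contracting the star of a diagram in $\cD_-(w)$. Edges point downwards, and $X$-vertices are black.}\label{fig}
\end{figure}

\section{Rational symplectic field theory}\label{s3}

Let $(X^{2n},\omega)$ be a strong cobordism. Thus $X$ is compact, and near $\partial X=Y_+\sqcup Y_-$ there is a Liouville vector field pointing outwards along $Y_+$ and inwards along $Y_-$. It induces contact forms $\alpha_\pm$, which we assume non-degenerate and view as one form $\alpha$ on $\partial X$. On the completion $\widehat X$ we fix an almost complex structure which is $\omega$-compatible on $X$, and cylindrical and compatible with $\alpha_\pm$ on the ends. The \emph{action} $\cA(\Gamma)$ of a collection of Reeb orbits is the sum of their periods. There are finitely many orbits below any given action.

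\subsection{Energy and compactness}
Since $\omega|_{\partial X}=d\alpha$, there is a homomorphism
\[
\rho\colon G:=H_2(X,\partial X;\Z)\to\R,\qquad \rho([c])=\int_c\omega-\int_{\partial c}\alpha .
\]
Let $r\colon\widehat X\to X$ collapse the ends onto the boundary, and let $r$ also denote the projections $\R\times Y_\pm\to\partial X$. A holomorphic curve or building $u$ with positive ends $\Gamma^+$ and negative ends $\Gamma^-$ gives a relative cycle $r\circ u$ with boundary $\Gamma^+-\Gamma^-$. We write $[u]\in G$ for its class, which is zero for curves in $\R\times Y_\pm$. The form $r^*\omega$ equals $\omega$ on $X$ and $d\alpha_\pm$ on the ends, so it is non-negative on complex lines. Therefore
\begin{equation}\label{eq:stokes}
0\le \cE(u):=\int u^*r^*\omega=\rho([u])+\cA(\Gamma^+)-\cA(\Gamma^-).
\end{equation}

For tuples $\Gamma^\pm$, not both empty, and a class $\beta\in H_2(X,\Gamma^+\cup\Gamma^-)$, let $\Mbar_X(\Gamma^+,\Gamma^-,\beta)$ be the space of connected genus zero buildings of that type. Following \cite{Pa19,MZ22}, we forget trivial cylinders and the relative heights of components in the symplectizations. The strata are then indexed by trees of $X$- and $Y_\pm$-vertices, with an orbit on each edge and a class at each vertex. A vertex stands for a connected, possibly nodal, curve in $\widehat X$ or $\R\times Y_\pm$.

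\begin{lemma}\label{lem:compact}
Given $\Gamma^\pm$ and $L$, only finitely many $\Mbar_X(\Gamma^+,\Gamma^-,\beta)$ contain a building with $\cE\le L$. Each of them is compact and has finitely many non-empty strata.
\end{lemma}

\begin{proof}
By Stokes' theorem, the integral of $\alpha$ over a regular slice of $u$ is at most $\cA(\Gamma^+)$ in the positive end and at most $\cA(\Gamma^-)+L$ in the negative end. So the Hofer energy is at most $2L+\cA(\Gamma^+)+\cA(\Gamma^-)$. By \cite{BEHWZ}, the buildings with fixed genus, fixed asymptotics and bounded Hofer energy form a compact space. The class $\beta$ is locally constant on it, and near a given building only the finitely many trees obtained from it by gluing occur.
\end{proof}

\subsection{Virtual counts}\label{ss:vfc}
Let $V_\pm$ have a letter $q_\gamma$ of parity $\mu_{CZ}(\gamma)+n-3$ for each good Reeb orbit $\gamma$ of $\alpha_\pm$. For a tuple $\Gamma$ of good orbits, let $q_\Gamma$ be the tensor product of its letters and $\kappa_\Gamma$ the product of their multiplicities. After auxiliary choices, \cite[\S3]{MZ22} provides virtual counts $n_\pm(\Gamma^+,\Gamma^-)\in\Q$ of connected rational curves of index one in $\R\times Y_\pm$, with asymptotic markers and modulo translation. They are graded symmetric and vanish when there is no such building. The maps
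\[
P^{k,l}_\pm(q_{\Gamma^+})=\sum_{|\Gamma^-|=l}\frac{n_\pm(\Gamma^+,\Gamma^-)}{\kappa_{\Gamma^-}}\,q_{\Gamma^-},
\]
summed over ordered tuples, define the $BL_\infty$ algebra of $Y_\pm$.

\begin{proposition}\label{prop:vfc}
There are virtual counts $n_X(\Gamma^+,\Gamma^-,\beta)\in\Q$ with the following properties.
\begin{enumerate}
\item They are graded symmetric in $\Gamma^+$ and in $\Gamma^-$. They vanish unless $\Mbar_X(\Gamma^+,\Gamma^-,\beta)$ is non-empty of virtual dimension zero.
\item If $\Mbar_X(\Gamma^+,\Gamma^-,\beta)$ has virtual dimension one, then its strata whose only $Y$-vertex is of type $Y_+$ have the same total count as those whose only $Y$-vertex is of type $Y_-$.
\end{enumerate}
Here the count of a stratum is the Koszul-signed product of the counts of its vertices, divided by the multiplicities of the breaking orbits and by the number of automorphisms of the labelled tree fixing its free edges. Strata broken along a bad orbit contribute zero.
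\end{proposition}

\begin{proof}
We apply the construction of \cite[\S\S2--5]{Pa19}, as carried out for curves with several positive punctures in \cite[\S3]{MZ22}. Its output is a system of counts satisfying (1) and (2), compatible with given counts at the two ends. Compared with \cite{MZ22}, the form $\omega$ need not be exact, and an $X$-vertex may have no incoming edge. We go through the three stages of the construction.

\emph{Strata.} The trees with at least one free edge, in which each $Y$-vertex has an incoming edge, are closed under gluing and under passing to subtrees. The stratified space of gluing parameters of a tree depends only on its interior edges and the types of its vertices. It is thus unchanged if we add a formal input to every cap, and this produces a tree of the shape treated in \cite{MZ22}. So the local models for the corners are the same as there. In particular, the codimension of a stratum is its number of $Y$-vertices.

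\emph{Charts.} A chart near a building is obtained by stabilizing the domain with local divisors and adding a finite-dimensional space of perturbations which covers the cokernel. For a component in $\widehat X$, this requires non-degenerate asymptotics, and that the component be non-constant if its domain is unstable. Caps and sphere bubbles satisfy both conditions. The gluing theorem and the orientations for these charts allow nodes, and use neither a primitive of $\omega$ nor the existence of a positive puncture. Indeed, the cobordism in \cite[Setup II]{Pa19} is not assumed exact.

\emph{Coherence.} The virtual chains are chosen inductively, by extending over each moduli space the product chains already chosen on its boundary strata. This stage needs compact moduli spaces with finitely many non-empty strata, and an order in which to treat them. By \eqref{eq:stokes}, $\cE$ is constant on each moduli space, so Lemma \ref{lem:compact} gives the first requirement. For the second, let $N(\tau)$ be the largest number of $Y$-vertices in a non-empty stratum of $\Mbar_X(\tau)$, where $\tau=(\Gamma^+,\Gamma^-,\beta)$. Suppose that $\tau'$ is the type of an $X$-vertex in a non-empty boundary stratum of $\Mbar_X(\tau)$. Substituting any building of type $\tau'$ for this vertex gives a building of type $\tau$, with at least one $Y$-vertex besides those substituted. Hence $N(\tau')<N(\tau)$, and we can induct on $N$.
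\end{proof}

Define
\[
F^{k,l}_A(q_{\Gamma^+})=\sum_{|\Gamma^-|=l}\ \sum_{\beta\mapsto A}\frac{n_X(\Gamma^+,\Gamma^-,\beta)}{\kappa_{\Gamma^-}}\,q_{\Gamma^-}.
\]
The sum is finite by Lemma \ref{lem:compact}, since \eqref{eq:stokes} bounds both $\cE$ and $\cA(\Gamma^-)$. The index of a curve has the parity of $|q_{\Gamma^+}|+|q_{\Gamma^-}|$, so $P_\pm$ is odd and $F_A$ is even. The strata in Proposition \ref{prop:vfc}(2) are the trees of $\cT_\pm$, decorated with orbits and with refinements of their classes. Summing that identity over all $\beta\mapsto A$ gives the master equation \eqref{eq:master}, one matrix coefficient at a time. It is the usual equation for the rational potential of a cobordism \cite[\S2.3]{EGH}, written out in trees.

\subsection{Null-homologous curves}
The action $\cA(s)$ of a sentence is the total action of its letters.

\begin{proof}[Proof of Theorem \ref{thm:map}]
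Let $s$ be a sentence of action $L$, and consider a term of $\cD_0(s)$ or $\cD_\pm(s)$. Since empty moduli spaces have count zero, each $X$- or $Y$-vertex $v$ is represented by a building $u_v$. Let $\Gamma_{\mathrm{in}}$ and $\Gamma_{\mathrm{out}}$ be the collections of orbits on all edges entering and leaving $X$-vertices. Add \eqref{eq:stokes} over the $X$-vertices. The classes sum to zero, so
\begin{equation}\label{eq:key}
\sum_{X\text{-vertices }v}\cE(u_v)+\cA(\Gamma_{\mathrm{out}})=\cA(\Gamma_{\mathrm{in}})\le L.
\end{equation}
The inequality holds because a $Y$-vertex does not increase action, again by \eqref{eq:stokes}. For the same reason, the outputs have total action at most $\cA(\Gamma_{\mathrm{out}})\le L$.

Every edge is a letter of $s$, an edge of an $X$-vertex, or an output. So the number of edges is bounded in terms of $L$, and only finitely many orbits can occur on them. Every $X$- or $Y$-vertex has an edge, so there are finitely many possible graphs. Finally, $\cE(u_v)\le L$ at each $X$-vertex, so Lemma \ref{lem:compact} leaves finitely many labels. Thus there are finitely many terms, and Proposition \ref{prop:chain} gives a chain map $\Phi$. We have just seen that it does not increase action.

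For $s=1$ we have $L=0$, so \eqref{eq:key} forces $\Gamma_{\mathrm{in}}=\Gamma_{\mathrm{out}}=\emptyset$. Hence a term of $\cD_0(1)$ has no $X$-vertices. It consists of the word vertex alone, and $\Phi(1)=1$.
\end{proof}

\section{Algebraic planar torsion}\label{s4}

By definition, $\APT(Y_\pm)$ is the torsion of $(V_\pm,P_\pm)$. It depends neither on the contact form nor on the auxiliary choices \cite[\S3]{MZ22}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
After moving $\partial X$ slightly within its collar, we may assume that $\alpha_\pm$ are non-degenerate. If $\APT(Y_+)<\infty$, there is $x\in EV_+$ with $\widehat p_+x=1$. By Theorem \ref{thm:map},
\[
\widehat p_-\Phi(x)=\Phi(\widehat p_+x)=\Phi(1)=1,
\]
so $\APT(Y_-)<\infty$. The contact homology of $Y_+$ is the homology of $E^1V_+=SV_+$, so its vanishing implies $\APT(Y_+)=0$.
\end{proof}

The argument also bounds the growth of the torsion. The ratio $L/a$ below appears, for planarity, in the proof of \cite[Theorem 1.3]{MZ}.

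\begin{corollary}
Suppose that $\widehat p_+x=1$, where $x\in E^{k+1}V_+$ is a combination of sentences of action at most $L$. Let $a>0$ be a lower bound for the periods of the Reeb orbits of $\alpha_-$. Then $\APT(Y_-)\le k+\lfloor L/a\rfloor$.
\end{corollary}

\begin{proof}
In a term of $\Phi(x)$, at most $k+1$ components contain a word vertex. Each other component is a single cap and has at least one output. By \eqref{eq:key}, there are at most $L/a$ of these.
\end{proof}

\begin{example}
The following algebraic model shows how caps raise the torsion. Let $V_+$ have one odd letter $x$, with $P^{1,0}_+(x)=1$. Let $V_-$ have an odd letter $y$ and an even letter $z$, with $P_-^{m+1,0}(y\otimes z^{\otimes m})=m!$ for some $m\ge1$. Take $G=\Z$, a cylinder $F^{1,1}_{-m}(x)=y$ and a cap $F^{0,1}_{1}(1)=z$, and set all coefficients not determined by symmetry to zero. The only non-trivial case of \eqref{eq:master} is $(k,l,A)=(1,0,0)$, where it reads $1=m!/m!$. The cylinder must be accompanied by exactly $m$ caps to have class zero. So
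\[
\Phi(x)=\frac1{m!}\,y\odot z^{\odot m},\qquad \widehat p_-\Phi(x)=1,
\]
and the torsion rises from $0$ to $m$.
\end{example}

\end{document}
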